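\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
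\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Two-dimensional B\'ezout overrings that are not elementary divisor domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every field $k$ we construct a B\'ezout domain of Krull dimension two between $k[x,y,z]$ and $k(x,y,z)$ over which the generic triangular $2\times2$ matrix has no Smith normal form. Neither the Krull dimension nor the number of variables can be lowered. More generally, a domain that is finitely generated over a field or over $\Z$ has a B\'ezout overring that is not an elementary divisor domain if and only if its dimension is at least three.
\end{abstract}

\maketitle

\section{Introduction}

Helmer's question of 1943 asks whether the Smith normal form exists over all B\'ezout domains \cite{Helmer}. H\"agg and M\"ortberg recently found a counterexample \cite{HM}. We show that counterexamples of the least possible Krull dimension exist over every field, and we determine the function fields in which they occur.

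All rings are commutative and unital. A domain is \emph{B\'ezout} if its finitely generated ideals are principal. A matrix has a \emph{Smith normal form} if multiplication on both sides by invertible matrices can make it diagonal, with each diagonal entry dividing the next. An \emph{elementary divisor domain} is a domain over which all matrices have this property. An \emph{overring} of a domain is a ring between it and its fraction field. Dimension always means Krull dimension.

Kaplansky reduced Helmer's question to $2\times2$ matrices \cite[Theorem~5.1]{Kaplansky}, and Gillman and Henriksen gave a counterexample with zero divisors \cite[Example~4.11]{GH}. The answer is positive in dimension at most one; see \cite[Section~6]{CCDMS} or \cite{Gatalevych}. The domain of \cite{HM} is a $\Q$-algebra, and its obstruction is the M\"obius bundle on a set of real points. That argument therefore does not apply to rings of positive characteristic or to rings containing $\sqrt{-1}$. It also adjoins new variables at every torsor step, and it bounds neither the dimension nor the transcendence degree of the result.

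\begin{theorem}\label{thm:explicit}
For every field $k$ there is a two-dimensional B\'ezout domain $R$ with
$k[x,y,z]\subset R\subset k(x,y,z)$ over which the matrix
\[
  \begin{pmatrix}x&z\\0&y\end{pmatrix}
\]
has no Smith normal form.
\end{theorem}

The number of variables is optimal as well, by the following characterization.

\begin{theorem}\label{thm:main}
Let $A$ be a domain that is finitely generated over a field or over $\Z$.
\begin{enumerate}
\item If $\dim A\le2$, then every B\'ezout overring of $A$ is an elementary divisor domain.
\item If $\dim A\ge3$, then $A$ has a two-dimensional B\'ezout overring that is not an elementary divisor domain.
\end{enumerate}
\end{theorem}

Thus, for a finitely generated field extension $K/k$, Helmer's question has a positive answer for all rings between $k$ and $K$ exactly when $\trdeg_kK\le2$. Similarly, it has a positive answer for subrings of $\Q(x)$ and a negative answer for subrings of $\Q(x,y)$. We prove (1) for all excellent domains, but we do not know whether (2) holds in that generality.

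From \cite{HM} we take the plan of principalizing one ideal at a time while a line bundle on the zero set of the determinant stays nontrivial. Our line bundle lives on the union of two surfaces in a punctured threefold, and no power of it extends to the threefold. Such bundles are familiar from the theory of generalized divisors \cite{Hartshorne}. The failure to extend survives three operations: blowing up, deleting a general hypersurface section, and deleting a closed point. The first makes ideals invertible, the second makes them principal, and the third discards the valuations of rank three. None of them changes the function field. The second operation is in the spirit of Kronecker function rings and of Olberding's geometric description of Pr\"ufer intersections of valuation rings \cite{Olberding}.

\bigskip

\paragraph{\textbf{Outline}} The obstruction is introduced in Section~\ref{sec:obstruction}, and auxiliary results are collected in Section~\ref{sec:tools}. In Section~\ref{sec:deletion} we choose the subsets to be deleted; the countable case, which already covers every characteristic, needs only Subsection~\ref{subsec:countable}. The ring is built in Section~\ref{sec:construction}. Section~\ref{sec:surfaces} proves Theorem~\ref{thm:main}(1).

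\section{The geometric obstruction}\label{sec:obstruction}

In Sections~\ref{sec:obstruction}--\ref{sec:construction}, the base ring $D$ is a field or $\Z$, and $A\supset D$ is a finitely generated three-dimensional $D$-domain with fraction field $K$. We may replace $A$ by a finitely generated overring.

\subsection{The initial data}\label{subsec:initial}
If $D$ is an uncountable field, let $D'$ be its perfect closure. Otherwise let $D'=D$. Inside an algebraic closure of $K$, put $A'=D'A$ and $K'=\Frac A'$. Then $K'/K$ is purely inseparable, and every element of $A'$ has a power in $A$.

Choose a regular closed point $o\in\Spec A'$ and regular parameters $x,y,z\in A'$ at $o$. If $D=\Z$, we arrange that $xy$ is a prime number $p$. To do so, start from a closed point at which $A$ is smooth over $\Z$, choose regular parameters $p,y,z$ there, and adjoin $x=p/y$ to $A$.

After inverting an element of $A$, we may assume that $A'$ is regular, that the schemes
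\[
  S_1=\{x=0\},\qquad S_2=\{y=0\},\qquad S_1\cap S_2
\]
are regular and irreducible, and that $o$ is the only common zero of $x,y,z$. Choose $q\ge1$ with $x^q,y^q,z^q\in A$, and put
\begin{equation}\label{eq:matrix}
  X_0=\Spec A'\setminus\{o\},\qquad
  M=\begin{pmatrix}x^q&z^q\\0&y^q\end{pmatrix}.
\end{equation}
For $A=k[x,y,z]$ we take the origin as $o$, and $q=1$.

Locally on $X_0$ some entry of $M$ is a unit, so $M$ is locally equivalent to $\diag(1,x^qy^q)$. Hence the cokernel of $M$ restricts to a line bundle $L$ on $\{xy=0\}\subset X_0$. We also write $L$ for its pullbacks.

\subsection{Models and loci}
A \emph{model} is a regular integral scheme $X$ with a projective birational morphism to $X_0$, such that the reduced zero scheme $Z_X$ of $xy$ is a simple normal crossings divisor. A \emph{double curve} is an irreducible component of the intersection of two distinct irreducible components of $Z_X$. A model $Y$ \emph{dominates} $X$ if the birational map $Y\dashrightarrow X$ is a morphism. Such a morphism has connected fibers by Zariski's main theorem. Models are quasi-projective over $D'$, and their closed points have codimension three.

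On a regular excellent threefold, every nonzero ideal sheaf becomes invertible after finitely many blowups in regular centers (\cite[Section~4]{CoP}; see also \cite{CPS}). Moreover, every nowhere dense closed subset pulls back to a simple normal crossings divisor on some regular projective modification \cite[Corollary~0.4]{CJS}. Together these results give the following.

\begin{lemma}\label{lem:resolution}
Given finitely many models and an element $f\in K'$, there is a model that dominates them all and on which $f$ defines a morphism to $\PP^1$.
\end{lemma}

We also use two facts about a proper birational morphism from a regular scheme to the spectrum of a two-dimensional regular local ring. It is a composite of blowups of closed points, and its exceptional curves have a negative definite intersection matrix \cite[Theorem~4.1 and Lemma~14.1]{Lipman}.

Let $\cV$ be the set of valuation rings of $K'$ that have a center on $X_0$, and hence on every model. For a closed subset $B$ of a model, let $[B]\subseteq\cV$ consist of those with center in $B$. We call $[B]$ a \emph{locus}. It is unchanged when $B$ is pulled back to a dominating model. Every point of a model is a center, so inclusions and finite unions of loci can be computed on a common model.

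\subsection{Removable loci}

\begin{definition}
A closed subset $B$ of a model $X$ is \emph{removable} if there are no $m\ge1$ and $N\in\Pic X$ such that $L^m\cong N$ on $Z_X\setminus B$. It is \emph{nonseparating} if $Z_X\setminus B$ is connected.
\end{definition}

Consider the graph whose vertices are the components of $Z_X$ not contained in $B$ and whose edges are the double curves not contained in $B$. It is connected exactly when $B$ is nonseparating. In particular, $B$ stays nonseparating if we add a closed set that contains no component of $Z_X$ and no double curve.

\begin{lemma}\label{lem:initial}
The empty subset of $X_0$ is removable and nonseparating.
\end{lemma}

\begin{proof}
The two components of $Z_{X_0}$ meet, so $Z_{X_0}$ is connected. The rows $\lambda_1=(-y^q,z^q)$ and $\lambda_2=(0,1)$ annihilate $M$ on $S_1$ and $S_2$, respectively. Thus $\lambda_i$ trivializes $L$ on $S_i\setminus\{o\}$, and $\lambda_1=z^q\lambda_2$ on the intersection.

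A line bundle on $X_0$ extends to the regular scheme $\Spec A'$, so it is trivial on a punctured neighborhood of $o$. If it restricts to $L^m$, we obtain units $u_i$ on punctured neighborhoods of $o$ in $S_i$ such that $u_1=z^{qm}u_2$ on $S_1\cap S_2$. Since $S_i$ is a normal surface, $u_i$ extends to a unit at $o$. This is impossible for $m\ge1$, because $z$ vanishes at $o$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $\pi:Y\to X$ be a morphism of models, let $B\subset X$ be removable, and let $W\subset X$ be a finite set of closed points. Then $\pi^{-1}(B\cup W)$ is removable.
\end{lemma}

\begin{proof}
Suppose that $L^m\cong N'$ on $Z_Y\setminus\pi^{-1}(B\cup W)$, where $m\ge1$ and $N'\in\Pic Y$. Since $X$ is regular, $N'=\pi^*N\otimes\cO(E)$ with $N\in\Pic X$ and $E$ exceptional. Enlarge $W$ so that it contains the triple points of $Z_X$, and so that the image in $X\setminus W$ of each exceptional prime divisor is either disjoint from $Z_X$ or a curve in $Z_X$. Until the last step we work over $X\setminus(B\cup W)$.

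Let $\eta$ be the generic point of a curve in $Z_X$. Both $L$ and $\pi^*N$ have degree zero on every curve in the fiber $Y_\eta$, and hence so does $E$. By negative definiteness over $\cO_{X,\eta}$, no component of $E$ lies over $\eta$. Thus $E$ is disjoint from $Z_Y$, and the pullback to $Z_Y$ of $\Lambda=L^m\otimes N^{-1}|_{Z_X}$ has a generator $\sigma$.

Each component $S$ of $Z_X$ is normal, so the restriction of $\sigma$ to its strict transform descends to a generator $\sigma_S$ of $\Lambda|_S$. Let $\eta$ be the generic point of a double curve in $S\cap S'$. The reduced fiber over $\eta$ is proper and connected, so its global functions form a field. On this fiber, $\sigma-\sigma_S(\eta)$ vanishes at a point of the strict transform of $S$, and therefore vanishes identically. The same holds for $S'$, so $\sigma_S(\eta)=\sigma_{S'}(\eta)$.

The $\sigma_S$ therefore glue to a generator of $\Lambda$ on $Z_X\setminus(B\cup W)$. Finally, $Z_X$ has depth two at its closed points, so this generator and its inverse extend to $Z_X\setminus B$. This contradicts the removability of $B$.
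\end{proof}

Consequently, removability depends only on the locus $[B]$, and it passes to smaller loci. Being nonseparating also depends only on $[B]$, because morphisms of models are proper with connected fibers. Both properties persist when finitely many closed points of $X$ are added to $B\subset X$.

\subsection{Slopes}
Let $B$ be a closed subset of a model $X$. Let $H$ be an effective divisor on $X$ that contains no component of $Z_X$ and no double curve. Let $\Lambda$ be a line bundle on $Z_X$ with a generator $\sigma$ on $Z_X\setminus(B\cup H)$. If $S\not\subset B$ is a component of $Z_X$ and $C$ is an irreducible component of $H\cap S$, the \emph{slope} of $C$ is
\[
  \ord_C(\sigma|_S)/\ord_C(H|_S)\in\Q.
\]

\begin{lemma}\label{lem:slopes}
In this situation:
\begin{enumerate}
\item If $n\ge1$ and $nr\in\Z$, then $\sigma^n$ generates $\Lambda^n(-nrH)$ on $Z_X\setminus(B\cup H)$ and at the generic point of every curve of slope $r$.
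\item Let $S\ne S'$ be components of $Z_X$, and let $P\in(S\cap S'\cap H)\setminus B$. If each of $H\cap S$ and $H\cap S'$ has only one irreducible component through $P$, then these two curves have the same slope.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) holds because the local ring of $Z_X$ at the generic point of $C$ is the discrete valuation ring $\cO_{S,C}$.

For (2), let $r,r'$ be the slopes, $n$ a common denominator, and $h$ an equation of $H$ at $P$. By normality, $\sigma^nh^{-nr}$ is a generator at $P$ on $S$, and $\sigma^nh^{-nr'}$ is a generator at $P$ on $S'$. Hence $h^{n(r-r')}$ is a unit at $P$ on the curve $S\cap S'$. As $h(P)=0$, we get $r=r'$.
\end{proof}

\section{Algebraic and geometric tools}\label{sec:tools}

\subsection{Smith normal forms and Picard groups}
Criteria of the following kind are well known; compare \cite{CPV}.

\begin{lemma}\label{lem:criterion}
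Let $R$ be a B\'ezout domain with $\Pic(R/\Delta R)=0$ for all $\Delta\ne0$. Then $R$ is an elementary divisor domain. This applies in particular if $\dim R\le1$.
\end{lemma}

\begin{proof}
By Kaplansky's reduction and division by a greatest common divisor, it suffices to treat a $2\times2$ matrix whose entries generate $R$. Let $\Delta$ be its determinant. Its cokernel is an invertible $R/\Delta R$-module and is therefore cyclic; for $\Delta=0$ we use $\Pic R=0$. Every vector in $R^2$ is a multiple of a unimodular one, so after a change of basis the second basis vector generates the cokernel. The first row of the matrix is then unimodular, and row and column operations produce $\diag(1,\Delta)$. The last assertion holds because zero-dimensional rings have trivial Picard group.
\end{proof}

\subsection{Bertini theorems}

\begin{theorem}\label{thm:bertini}
Let $T$ be an integral curve or surface of finite type over a field $F$, and let $\phi:T\to\PP^e_F$ be a morphism with finite fibers. Call a hypersurface \emph{good} if its inverse image is finite and nonempty when $T$ is a curve, and is an irreducible curve when $T$ is a surface.
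\begin{enumerate}
\item \emph{(\cite[Th\'eor\`eme~6.3]{Jouanolou}.)} There is a dense open subset $U$ of the dual projective space such that, for every extension $F'/F$ over which $T$ stays integral, the hyperplanes in $U(F')$ are good for $T_{F'}$.
\item \emph{(\cite[Corollary~1.4, Lemmas~3.1 and~3.2]{ChP}.)} If $F$ is finite and $\phi$ is an immersion, then the proportion of forms of degree $d$ over $F$ that define good hypersurfaces tends to $1$ as $d\to\infty$.
\end{enumerate}
\end{theorem}

In (1), the cited theorem is applied to a geometric irreducible component of $T$, which maps onto $T$.

\subsection{Valuations of rank three}
A valuation ring of $K'$ containing $D'$ has rank at most three, since $K'$ has transcendence degree three over the field $D'$, or two over $\Q$.

\begin{lemma}\label{lem:rank-three}
The center of a rank-three member of $\cV$ on any model is a closed point. If $D$ is countable, then $\cV$ has only countably many members of rank three.
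\end{lemma}

\begin{proof}
Let $V\in\cV$ have rank three. Choose $g_1,g_2,g_3$ in its maximal ideal whose values lie in strictly increasing archimedean classes. If $D=\Z$, then $V\not\supset\Q$, and we take one of the $g_i$ to be a prime number. Distinct monomials in the $g_i$ have distinct values, ordered lexicographically. It follows that $K'$ is finite over $(\Frac D')(g_1,g_2,g_3)$. It also follows that the restriction of $V$ to this subfield is determined by the triple, and that its residue field is $D'$ or a finite prime field. A valuation has only finitely many extensions to a finite field extension, and their residue field extensions are algebraic. This gives both assertions.
\end{proof}

\subsection{Chains over a double curve}

\begin{lemma}\label{lem:chain}
Let $Y\to X$ be a morphism of models, and let $\xi\subset S\cap S'$ be a double curve of $Z_X$. There are components $E_0,\ldots,E_n$ of $Z_Y$ and double curves $\xi_i\subset E_{i-1}\cap E_i$ such that:
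\begin{enumerate}
\item $E_0$ and $E_n$ are the strict transforms of $S$ and $S'$;
\item for $0<i<n$, the surface $E_i$ maps onto $\xi$ with generic fiber $\PP^1$;
\item each $\xi_i$ maps onto $\xi$, and onto a double curve in every model between $Y$ and $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over the local ring at the generic point of $\xi$, all these morphisms are composites of blowups of closed points. The dual graph of the total transform of $S\cup S'$ is a tree, and we take the unique path from $S$ to $S'$. Blowing up a crossing point on the path inserts a projective line over the function field of $\xi$, with two rational crossing points. Blowing up any other point leaves the path unchanged. The assertions follow by induction.
\end{proof}

\section{Deleting hypersurfaces and points}\label{sec:deletion}

For a locus $\cB=[B]$, with $B$ a proper closed subset of a model $X$, put
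\begin{equation}\label{eq:RB}
  R_\cB=K\cap\bigcap_{V\in\cV\setminus\cB}V=K\cap\Gamma(X\setminus B,\cO_X).
\end{equation}
The second equality holds because $X$ is normal. These rings contain $A$ and increase with $\cB$. This section proves the following statement.

\begin{proposition}\label{prop:family}
There is a family $\fI$ of removable loci, directed by inclusion, such that:
\begin{enumerate}
\item for every $f\in K^\times$, the fractional ideal $(1,f)R_\cB$ is principal for some $\cB\in\fI$;
\item every rank-three member of $\cV$ belongs to some $\cB\in\fI$.
\end{enumerate}
\end{proposition}

We obtain (1) as follows. Let $X$ be a model on which $f$ is a morphism, and choose an immersion $(g_0:\cdots:g_e)$ of $X$ into projective space over $D'$. If $K'\ne K$, raise the $g_j$ to a common power of the characteristic so that they lie in $K$. The two tuples
\begin{equation}\label{eq:tuples}
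  (g_0,\ldots,g_e),\qquad (g_0,\ldots,g_e,fg_0,\ldots,fg_e)
\end{equation}
define morphisms on $X$ with finite fibers, and these are immersions if $K'=K$. The fractional ideal generated by the second tuple is $(1,f)$ times the one generated by the first. It therefore suffices to make both principal.

\subsection{Countable base rings}\label{subsec:countable}
Assume that $D$ is countable, so that $K'=K$.

\begin{lemma}\label{lem:hypersurface}
Let $B\subset X$ be removable and nonseparating, and let $g=(g_0,\ldots,g_e)$ define an immersion $X\to\PP^e_D$. There is a removable nonseparating closed set $B'\supseteq B$ such that $(g_0,\ldots,g_e)R_{[B']}$ is principal.
\end{lemma}

\begin{proof}
The scheme $Z_X$ is of finite type over a field, namely $D$ or $\F_p$. For every large $d$, Theorem~\ref{thm:bertini} provides a form $G$ of degree $d$ over $D$ whose divisor $H$ has three properties. It cuts an irreducible curve on each component of $Z_X$, it contains no double curve, and it meets $\xi\setminus B$ for every double curve $\xi\not\subset B$. Here we use the Veronese embedding if $D$ is an infinite field, and we lift a form over $\F_p$ if $D=\Z$. The set $B\cup H$ is nonseparating.

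Suppose that $L^m\otimes N^{-1}$ has a generator on $Z_X\setminus(B\cup H)$, where $m\ge1$ and $N\in\Pic X$. Since $B$ is nonseparating, Lemma~\ref{lem:slopes}(2) shows that all curves $H\cap S$ with $S\not\subset B$ have the same slope $r$. By Lemma~\ref{lem:slopes}(1), there is $n\ge1$ such that $L^{mn}\cong N^n(nrH)$ outside finitely many closed points of $Z_X\setminus B$. This contradicts Lemma~\ref{lem:descent}. Hence $B\cup H$ is removable.

Over $R_{[B\cup H]}$, the $d$th power of $(g_0,\ldots,g_e)$ is generated by $G(g)$. Repeat the argument for $B\cup H$ with a degree prime to $d$. Two coprime powers of the ideal are then principal, so the ideal itself is principal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:family} for countable $D$]
By Lemma~\ref{lem:rank-three}, the elements of $K^\times$ and the rank-three members of $\cV$ can be listed in one sequence. Starting from the empty locus and Lemma~\ref{lem:initial}, we build an increasing sequence of removable nonseparating loci. To treat $f\in K^\times$, pull the current closed set back to a model on which $f$ is a morphism, and apply Lemma~\ref{lem:hypersurface} to both tuples in \eqref{eq:tuples}. To treat a valuation ring of rank three, add its center on the current model, which is a closed point.
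\end{proof}

\subsection{Generic hyperplanes over uncountable fields}
For the rest of this section, $D=k$ is a field of uncountable cardinality $\kappa$, and $k'=D'$. A step may now have infinitely many predecessors, which need not live on a common model. We use algebraically independent coefficients to ensure that only finitely many predecessors affect it.

Write $A'=A_0\otimes_{\ell_0}k'$ with $x,y,z\in A_0$, where $\ell_0$ is algebraically closed in $k'$ and has finite transcendence degree over the prime field. By a \emph{subfield} we shall mean a field $\ell$ with $\ell_0\subseteq\ell\subseteq k'$ that is algebraically closed in $k'$. It is \emph{small} if its transcendence degree is finite. The notations $\ell\ell'$ and $\ell(t)$ refer to the smallest subfield, in this sense, containing the given elements.

A model, closed subset, or rational map is \emph{defined over $\ell$} if it comes by base change from such an object for $A_0\otimes_{\ell_0}\ell$. Each is defined over a small subfield. Since $\ell$ is perfect and $k'/\ell$ is a regular extension, Lemma~\ref{lem:resolution} can be carried out over $\ell$. Irreducible components, closures of images, and indeterminacy loci of objects defined over $\ell$ are again defined over $\ell$. A closed point of a model defined over $\ell$ is itself defined over $\ell$ exactly when its coordinates are algebraic over $\ell$. Every nonempty closed set defined over $\ell$ contains such a point.

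\begin{construction}\label{con:hyperplanes}
Partition the ordinals $0<\alpha<\kappa$ into consecutive pairs, and label the pairs by the elements of $K^\times$. We recursively choose:
\begin{enumerate}
\item a model $X_\alpha$, defined over a small subfield $\ell_\alpha$, on which the label $f$ is a morphism;
\item a morphism $\phi_\alpha$ from $X_\alpha$ to projective space; the two members of a pair use the same $X_\alpha$ and $\ell_\alpha$, and the two tuples in \eqref{eq:tuples};
\item a subfield $k_\alpha$ of cardinality at most $\max(|\alpha|,\aleph_0)$, over which $\phi_\alpha$ is defined, and which contains $\ell_\alpha$ and all $k_\beta(t_\beta)$ with $0<\beta<\alpha$;
\item a tuple $t_\alpha$ in $k$, algebraically independent over $k_\alpha$, with one entry for each coordinate of $\phi_\alpha$.
\end{enumerate}
The last choice is possible because $|k_\alpha|<\kappa$. Let $H_\alpha\subset X_\alpha$ be the inverse image of the hyperplane with coefficients $t_\alpha$. We use the same symbol for its pullbacks to other models.

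Call $\beta$ \emph{special} for a subfield $\ell$ if $t_\beta$ is algebraically dependent over $\ell k_\beta$. In (1) we impose the condition
\begin{equation}\label{eq:domination}
  X_\alpha\text{ dominates }X_\beta
  \text{ whenever }\beta<\alpha\text{ is special for }\ell_\alpha.
\end{equation}
\end{construction}

We check that \eqref{eq:domination} can be met. For small $\ell$, the integer $\trdeg(\ell k_\beta/k_\beta)$ is nonincreasing in $\beta$ and drops after each special index. Hence \emph{a small subfield has only finitely many special indices}. Start with a model $X$ on which $f$ is a morphism, defined over a small subfield $\ell$. If the condition fails, let $\beta$ be the largest index at which it fails. Replace $\ell$ by $\ell\ell_\beta$, and replace $X$ by a model over this subfield that dominates $X$ and $X_\beta$. The fields $\ell k_\gamma$ with $\gamma\ge\beta$ do not change, so any remaining failure has index less than $\beta$. A decreasing sequence of ordinals is finite, so the process stops.

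A point with coordinates algebraic over a field cannot lie on a hyperplane whose coefficients are algebraically independent over that field. Thus, on any model that dominates $X_\beta$ and is defined over $\ell k_\beta$,
\begin{equation}\label{eq:generic}
  \beta\text{ not special for }\ell
  \quad\Longrightarrow\quad
  H_\beta\text{ contains no closed point defined over }\ell k_\beta.
\end{equation}
Taking $\ell=\ell_0$, we see that $H_\beta$ never contains a closed point defined over $k_\beta$.

\subsection{The points to be deleted}
To compare slopes along $H_\alpha$, we need points where it crosses double curves. We therefore begin by marking every closed point of $X_0$ for deletion. At stage $\alpha$, we replace the marked points below the required crossings by the closed points of $X_\alpha$ above them.

Formally, let $\cN_0$ be the set of closed points of $X_0$. We shall choose finite sets $\cQ_\alpha$ and sets $\cN_\alpha$ for $0<\alpha<\kappa$, and put
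\[
  \cP_\alpha=\Bigl(\coprod_{\beta<\alpha}\cN_\beta\Bigr)
  \setminus\bigcup_{0<\beta<\alpha}\cQ_\beta
  \qquad(0<\alpha\le\kappa).
\]
Points on models with different indices are regarded as distinct. We require that $\cQ_\alpha\subset\cP_\alpha$, that each point of $\cQ_\alpha$ lie on a model dominated by $X_\alpha$, and that it be defined over $k_\alpha(t_\alpha)$ but not over $k_\alpha$. We let $\cN_\alpha$ be the set of closed points of $X_\alpha$ that lie over points of $\cQ_\alpha$.

If $\alpha$ is a limit ordinal, every finite subset of $\cP_\alpha$ lies in $\cP_\beta$ for all large $\beta<\alpha$. Induction therefore shows that the loci $[P]$, $P\in\cP_\alpha$, are pairwise disjoint. Moreover,
\begin{equation}\label{eq:special}
  \text{if a point of }\cQ_\beta\text{ is defined over }\ell k_\beta,
  \text{ then }\beta\text{ is special for }\ell.
\end{equation}
Indeed, otherwise $k_\beta(t_\beta)$ and $\ell k_\beta$ are algebraically independent over $k_\beta$, and an element algebraic over both is algebraic over $k_\beta$.

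\begin{lemma}\label{lem:tracing}
Let $0<\alpha<\kappa$, and suppose that $\cQ_\beta$ has been chosen for $0<\beta<\alpha$. Let $P\in X_\alpha$ be a closed point not defined over $k_\alpha$. For some $\gamma<\alpha$, the map $X_\alpha\dashrightarrow X_\gamma$ is regular at $P$ and sends it to a point $P^*\in\cP_\alpha$. In particular, $[P]\subseteq[P^*]$. If $P$ lies on a double curve, then $X_\alpha$ dominates $X_\gamma$.
\end{lemma}

\begin{proof}
Begin with the image of $P$ in $\cN_0$. Suppose that we have reached an image $Q\in\cN_\gamma$ that is not in $\cP_\alpha$. Then $Q\in\cQ_\beta$ with $\gamma<\beta<\alpha$, so $Q$ is defined over $k_\alpha$.

We claim that if $P$ lies in a closed set of dimension at most one defined over $\ell_\alpha k_\beta$, then $X_\alpha$ dominates $X_\beta$. Let $C$ be a component of that set through $P$. Since $P$ is not defined over $k_\alpha$, the set $C$ is a curve, and no proper closed subset of $C$ defined over $k_\alpha$ contains $P$. Hence $X_\alpha\dashrightarrow X_\gamma$ contracts $C$ to $Q$, and $Q$ is defined over $\ell_\alpha k_\beta$. The claim follows from \eqref{eq:special} and \eqref{eq:domination}.

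The indeterminacy locus of $X_\alpha\dashrightarrow X_\beta$ has dimension at most one and is defined over $\ell_\alpha k_\beta$. By the claim it cannot contain $P$. We may thus continue with the image of $P$ in $\cN_\beta$. If $P$ lies on a double curve, the claim also shows that $X_\alpha$ dominates $X_\beta$.

Choose a small subfield $\ell\supseteq\ell_\alpha$ over which $P$ is defined. The successive indices $\beta$ increase strictly, and each is special for $\ell$ by \eqref{eq:special}. Hence the process stops.
\end{proof}

\begin{construction}\label{con:points}
Consider the points of $\cP_\alpha$ that lie on a model dominated by $X_\alpha$ and whose fiber in $X_\alpha$ contains a double curve. They are defined over $k_\alpha$, and there are finitely many of them because their fibers are disjoint. Let $B_\alpha\subset X_\alpha$ be the union of these fibers and of the divisors $H_\beta$ for which $\beta<\alpha$ is special for $\ell_\alpha$.

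For each double curve $\xi\not\subset B_\alpha$, the set $\xi\cap H_\alpha$ is finite and nonempty by Theorem~\ref{thm:bertini}(1), applied over $k_\alpha$. Choose a point $P_\xi$ in it, and let $\cQ_\alpha$ be the set of the points $P_\xi^*$ given by Lemma~\ref{lem:tracing}.
\end{construction}

The set $\cQ_\alpha$ meets our requirements. Each $P_\xi^*$ lies on a model dominated by $X_\alpha$ and is defined over $k_\alpha(t_\alpha)$. If it were defined over $k_\alpha$, its fiber would meet $\xi$ in a closed set defined over $k_\alpha$ and containing $P_\xi$. This set would be all of $\xi$, contrary to $\xi\not\subset B_\alpha$.

\subsection{Preservation of the obstruction}
For $0<\alpha\le\kappa$, let $\fI_\alpha$ be the family of finite unions of the loci $[H_\beta]$ with $0<\beta<\alpha$ and $[P]$ with $P\in\cP_\alpha$.

\begin{lemma}\label{lem:induction}
Every member of $\fI_\alpha$ is removable and nonseparating.
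\end{lemma}

\begin{proof}
For $\alpha=1$ this follows from Lemmas~\ref{lem:initial} and~\ref{lem:descent}. At a limit ordinal, each member belongs to an earlier family. We pass from $\alpha$ to $\alpha+1$.

A member of $\fI_{\alpha+1}$ has the form $\cB'\cup\cB''$ or $\cB'\cup\cB''\cup[H_\alpha]$. Here $\cB'\in\fI_\alpha$ is a finite union of loci $[H_\beta]$ with $\beta<\alpha$ and $[P]$ with $P\in\cP_\alpha\setminus\cQ_\alpha$, while $\cB''$ is a finite union of loci $[P]$ with $P\in\cN_\alpha$. Choose a model $\pi:Y\to X_\alpha$, defined over $k_\alpha$, that dominates all models involved. Let $B',B''\subset Y$ represent $\cB',\cB''$. Neither $B''$ nor $H_\alpha$ contains a closed point defined over $k_\alpha$. Hence they contain no component of $Z_Y$ and no double curve, and our locus is nonseparating.

It remains to show that $B'\cup B''\cup H_\alpha$ is removable. We may enlarge $\cB'$ to contain $[B_\alpha]$, and we may omit from $\cB''$ the points that lie on $H_\alpha$. For each $H_\beta$ occurring in $\cB'$, choose a model $Y_\beta$ defined over $\ell_\alpha k_\beta$ that dominates $X_\alpha$ and $X_\beta$. We may assume that $Y$ dominates all these models. Put $B=B'\cup B''$, and suppose that $L^m\otimes N^{-1}$ has a generator on $Z_Y\setminus(B\cup H_\alpha)$, where $m\ge1$ and $N\in\Pic Y$.

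For a component $S\not\subset B_\alpha$ of $Z_{X_\alpha}$, let $\widetilde S\subset Y$ be its strict transform. The curve $H_\alpha\cap S$ is irreducible by Theorem~\ref{thm:bertini}(1). The morphism $\widetilde S\to S$ is an isomorphism outside finitely many points defined over $k_\alpha$, and $H_\alpha$ avoids these points. So $C_S=H_\alpha\cap\widetilde S$ is also irreducible.

\medskip
\noindent\emph{Claim.} No such $\widetilde S$ is contained in $B$, and all the curves $C_S$ have the same slope.

\smallskip
\noindent\emph{Proof of the claim.}
The set $B_\alpha$ is nonseparating by induction. It contains neither of the strict transforms of $S_1$ and $S_2$. Its graph is therefore connected and has at least two vertices, so it suffices to treat two components $S,S'$ that meet in a double curve $\xi\not\subset B_\alpha$. Take $E_0,\ldots,E_n$ and $\xi_1,\ldots,\xi_n$ from Lemma~\ref{lem:chain}, and choose $P_i\in\xi_i$ over $P_\xi$. Then $P_i\in H_\alpha$. We show that $P_i\notin B$.

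First, $P_i\notin B''$, because $B''$ lies over points outside $H_\alpha$. Next, $[P_i]\subseteq[P_\xi^*]$ is disjoint from $[P]$ for all $P\in\cP_\alpha\setminus\cQ_\alpha$. Finally, let $H_\beta$ occur in $\cB'$. If $\beta$ is special for $\ell_\alpha$, then $\xi_i\not\subset H_\beta$ because $\xi\not\subset B_\alpha$. If it is not special, the same conclusion follows from \eqref{eq:generic}, because $\xi_i$ maps onto a double curve of $Y_\beta$, which is defined over $\ell_\alpha k_\beta$. In both cases $\xi_i\cap H_\beta$ is a finite set defined over $k_\alpha$, so it does not contain $P_i$.

Thus $P_i\notin B$, and no $E_i$ is contained in $B$. For $0<i<n$, the fibers of $E_i\to\xi$ are irreducible outside a finite set defined over $k_\alpha$. The fiber over $P_\xi$ is therefore the only component of $H_\alpha\cap E_i$ through $P_i$, and the only one through $P_{i+1}$. Applying Lemma~\ref{lem:slopes}(2) at $P_1,\ldots,P_n$ shows that $C_S$ and $C_{S'}$ have the same slope. This proves the claim.
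\medskip

Let $r$ be the common slope, and choose $d\ge1$ with $dr\in\Z$. By Lemma~\ref{lem:slopes}(1), we have $L^{md}\cong N^d(drH_\alpha)$ on an open subset of $Z_Y$ that contains $Z_Y\setminus(B\cup H_\alpha)$ and the generic points of the $C_S$. The morphism $\pi$ is an isomorphism over the generic point of each $H_\alpha\cap S$, because this curve is not defined over $k_\alpha$. Since $B\supseteq\pi^{-1}(B_\alpha)$, the remaining points of $Z_Y\setminus B$ have constructible image in the union of the curves $H_\alpha\cap S$, and this image misses their generic points. It is therefore a finite set $W\subset H_\alpha$ of closed points. Hence $\cB'\cup\cB''\cup[W]$ is not removable. However, Lemma~\ref{lem:tracing} shows that this locus is contained in
\[
  \cB'\cup\bigcup_{Q\in\cQ_\alpha}[Q]\cup\bigcup_{P\in W}[P^*]\in\fI_\alpha.
\]
This contradicts the induction hypothesis.
\end{proof}

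\begin{proof}[Proof of Proposition~\ref{prop:family} for uncountable $D$]
Take $\fI=\fI_\kappa$. Its members are removable by Lemma~\ref{lem:induction}. Over $R_{[H_\alpha]}$, the fractional ideal generated by the coordinates of $\phi_\alpha$ is generated by their linear combination with coefficients $t_\alpha$. Both tuples in \eqref{eq:tuples} occur for every $f$, which proves (1).

For (2), let $V\in\cV$ have rank three. Choose a small subfield $\ell$ over which three elements of $K'$ with rationally independent values are defined. For every subfield $\ell'\supseteq\ell$, the restriction of $V$ to $\Frac(A_0\otimes_{\ell_0}\ell')$ has residue field algebraic over $\ell'$, as in Lemma~\ref{lem:rank-three}. Thus the center of $V$ on $X_\gamma$ is defined over $\ell k_\beta$ whenever $\gamma<\beta$.

Start with the center of $V$ in $\cN_0$. Whenever the current center lies in some $\cQ_\beta$, pass to the center on $X_\beta$, which lies in $\cN_\beta$. The indices increase strictly, and they are special for $\ell$ by \eqref{eq:special}. After finitely many steps we reach a point $P\in\cP_\kappa$ with $V\in[P]$.
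\end{proof}

\section{Construction of the B\'ezout overring}\label{sec:construction}

Let $\fI$ be a family as in Proposition~\ref{prop:family}, and form the directed union
\[
  R=\bigcup_{\cB\in\fI}R_\cB.
\]
This is an overring of $A$. It is a B\'ezout domain by Proposition~\ref{prop:family}(1), since $(a,b)=a\,(1,b/a)$ for nonzero $a,b\in R$.

\begin{lemma}\label{lem:no-smith}
The matrix $M$ has no Smith normal form over $R$.
\end{lemma}

\begin{proof}
Suppose that $M$ is equivalent to $\diag(d_1,d_2)$ with $d_1\mid d_2$. Then this holds over some $R_\cB$ with $\cB=[B]\in\fI$, where $B\subset X$. By \eqref{eq:RB}, it holds on $X\setminus B$. The entries of $M$ have no common zero there, so $d_1$ is a unit. Comparing determinants shows that $d_2$ vanishes on $Z_X\setminus B$. Hence $L$ is trivial on $Z_X\setminus B$, although $B$ is removable.
\end{proof}

\begin{proposition}\label{prop:dimension}
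The ring $R$ has dimension two.
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:criterion} and~\ref{lem:no-smith} give $\dim R\ge2$. The localizations of $R$ at prime ideals are valuation rings of $K$, and they extend to valuation rings of $K'$ of the same rank. By Proposition~\ref{prop:family}(2), it suffices to show that a valuation ring $V\supseteq R$ of $K'$ lies in $\cV\setminus\cB$ for every $\cB=[B]\in\fI$.

Suppose that $V$ has no center on $X\setminus B$. Cover $X\setminus B$ by nonempty affine open sets $\Spec A_1,\ldots,\Spec A_n$, and choose $f_i\in A_i\setminus V$. After passing to powers, we may assume that $f_i\in K$. Since $R$ is B\'ezout, there are nonzero $u_i,u\in R$ with
\[
  (1,f_i)R=u_i^{-1}R,\qquad (u_1,\ldots,u_n)R=uR.
\]
Every $u_i$ is a nonunit of $V$, and hence so is $u$. Choose $\cB'\supseteq\cB$ in $\fI$ such that these equalities hold over $R_{\cB'}$. Each $V'\in\cV\setminus\cB'$ contains some $A_i$. Then $u_i$, and therefore $u$, is a unit of $V'$. Thus $u^{-1}\in R_{\cB'}\subseteq V$, a contradiction.
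\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:explicit} and~\ref{thm:main}(2)]
Lemma~\ref{lem:no-smith} and Proposition~\ref{prop:dimension} settle the case $\dim A=3$. For $A=k[x,y,z]$, the matrix \eqref{eq:matrix} is the one in Theorem~\ref{thm:explicit}.

Now let $\dim A>3$. If $A$ is finitely generated over $\Z$, then either it is an algebra over a finite field, or we may replace it by the overring $A\otimes\Q$, which has dimension at least three. So assume that $A$ is finitely generated over a field $k$, and choose a Noether normalization $k[s_1,\ldots,s_n]\subseteq A$. Inverting the nonzero elements of $k[s_4,\ldots,s_n]$ gives an overring of dimension three that is finitely generated over a field. The first case applies to this overring.
\end{proof}

\section{B\'ezout overrings of surfaces}\label{sec:surfaces}

Finitely generated algebras over a field or over $\Z$ are excellent. Theorem~\ref{thm:main}(1) therefore follows from Lemma~\ref{lem:criterion} and the next result.

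\begin{proposition}
Let $R$ be a B\'ezout overring of an excellent domain $A$ of dimension at most two. Then $\Pic(R/\Delta R)=0$ for every nonzero $\Delta\in R$.
\end{proposition}

\begin{proof}
Fix a class in $\Pic(R/\Delta R)$. After adjoining finitely many elements of $R$ to $A$, we may assume that $\Delta\in A$ and that the class comes from $A/\Delta A$. The enlarged ring is still excellent of dimension at most two. Choose a projective resolution of singularities $X\to\Spec A$ \cite[Theorem~0.1]{CJS}, and let $Z\subset X$ be the reduced zero scheme of $\Delta$. Every nonzero ideal of $A$ becomes invertible in $R$, so $\Spec R\to\Spec A$ lifts to $X$ and to its blowups. Put $T=\Spec(R/\sqrt{\Delta R})$. By Nakayama's lemma, it suffices to show that $\Pic Z\to\Pic T$ is zero.

A line bundle on $Z$ is trivial near the finite set of singular and generic points. Hence $\Pic Z$ is generated by the classes $\cO_Z(-P)$, where $\cO_{Z,P}$ is a discrete valuation ring. Let $\pi:X'\to X$ be the blowup of such a point $P$, and let $\rho:\Spec R\to X'$ be the lift. The exceptional curve $E$ is a projective line over the residue field of $P$. It meets the strict transform $\widetilde Z\cong Z$ transversally in one rational point $P'$. On $\widetilde Z\cup E$ consider
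\[
  \Lambda=\pi^*\cO_Z(-P)\otimes\cO(E).
\]
This bundle is trivial on $\widetilde Z$ and is isomorphic to $\cO(E)|_E$ on $E$. Since $\Pic R=0$, the bundle $\rho^*\cO(E)$ is trivial. We must therefore show that $\Lambda$ becomes trivial on $T$. We shall use that a constructible subset of $T$ is open if it is stable under generization.

Suppose first that $\rho^{-1}(\widetilde Z)$ is stable under generization in $T$. Then $T$ is the disjoint union of two open and closed subschemes that map into $\widetilde Z$ and $E$, respectively. The pullback of $\Lambda$ is trivial on both.

Otherwise there is a prime $\fp$ over the generic point of $E$ that has a specialization over $P'$. A discrete valuation ring is the only local subring of its fraction field that dominates it, so $R_\fp=\cO_{X',E}$. Thus $\fp$ is the only prime over the generic point of $E$, and $\Frac(R/\fp)$ is the function field of $E$. For the same reason, $(R/\fp)_\fq=\cO_{E,\rho(\fq)}$ for every prime $\fq\supseteq\fp$.

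A generator of $\rho^*\cO(E)$ now gives a nonzero rational section $\tau$ of $\Lambda|_E$. Its finite set $\Sigma$ of zeros and poles misses the image of $\Spec(R/\fp)$. Consequently $P'\notin\Sigma$, and $\rho^{-1}(\Sigma)$ is stable under generization in $T$, hence open and closed. The bundle $\Lambda$ is trivial on $\Sigma$. It is also trivial on $(\widetilde Z\cup E)\setminus\Sigma$, because a constant multiple of $\tau$ agrees at $P'$ with a given generator on $\widetilde Z$. Hence its pullback to $T$ is trivial.
\end{proof}

\end{document}
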